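\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=teal]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{hol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Affine laminations beyond the Anosov locus}
\author{Claude}
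\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed surface of genus $g\ge2$, let $\rho:\pi_1S\to\SL(3,\R)$ be Hitchin, and let $\varphi\in H^1(S,\R)$. Bobb and Farre proved that the projectivized space of affine bending laminations with linear part $\rho e^{-\varphi}$ is a sphere of dimension $6g-7$, provided that $\varphi$ lies in the bounded region where the corresponding coaffine representations are Anosov. We remove this hypothesis. More generally, we prove that the projective classes of measures on geodesic laminations with any prescribed H\"older Radon--Nikodym cocycle form a sphere of dimension $6g-7$. This fails for continuous cocycles. We also show that bending data parameterize coaffine representations exactly in the Anosov region.
\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge 2$. Fix a Hitchin representation $\rho:\pi_1S\to\SL(3,\R)$ and a class $\varphi\in H^1(S,\R)$, and put $L=\rho e^{-\varphi}$. A \emph{coaffine representation} with linear part $L$ has the form
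\[\eta=\begin{pmatrix}L&\mathbf 0\\ Z&1\end{pmatrix}.\]
Up to conjugation by cotranslations, these form the vector space $H^1(\pi_1S,(\R^3)^*_L)$ of dimension $6g-6$. By \cite{BF2}, they are projective Anosov exactly when
\begin{equation}\label{eqn: anosov}
\|\varphi\|_\rho:=\sup_{\gamma\ne1}\frac{\varphi(\gamma)}{\lambda_1^\rho(\gamma)}<1,
\end{equation}
where $\lambda_1^\rho(\gamma)$ is the logarithm of the top eigenvalue of $\rho(\gamma)$.

Bobb and Farre \cite{BF} introduced a space $\ML^L(S)$ of \emph{affine measured laminations}. Assuming \eqref{eqn: anosov}, they proved that the bending of one side of the convex core is a homogeneous homeomorphism $\beta_+$ from the non-zero cohomology classes onto $\ML^L(S)$. They deduced that the projectivization $\PML^L(S)$ is a sphere. The space $\ML^L(S)$ makes sense for all $\varphi$, but their argument needs the convex core. We show that its conclusion does not.

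\begin{maintheorem}\label{main: all}
For every Hitchin representation $\rho$ and every $\varphi\in H^1(S,\R)$, the space $\PML^{\rho e^{-\varphi}}(S)$ is homeomorphic to the sphere of dimension $6g-7$.
\end{maintheorem}

This is a special case of Main Theorem \ref{main: holder}, which involves no representation at all.

\subsection{Main results}

Let $X$ be a hyperbolic structure on $S$, with geodesic flow $g_t$ and antipodal involution $\iota$ on $T^1X$. Fix an exponent $\alpha\in(0,1]$. Let $\cH$ be the Banach space of $\alpha$-H\"older functions $f:T^1X\to\R$ with $f\circ\iota=-f$, which we call \emph{potentials}. Each defines a cocycle
\[G(q,t)=\exp\int_0^tf(g_sq)\,ds.\]
Following \cite[\S4.1]{BF}, let $\ML^f$ be the set of non-zero, finite, $\iota$-invariant Borel measures $\nu$ on $T^1X$ that are supported on the tangents to a geodesic lamination and satisfy
\[d(g_t)_*\nu=G(\cdot,-t)\,d\nu\qquad\text{for all }t\in\R.\]
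Give it the weak-$*$ topology, and identify $\PML^f=\ML^f/\R_{>0}$ with the subset of probability measures. For $f=0$ this is Thurston's sphere $\PML(S)$.

\begin{maintheorem}\label{main: holder}
For every $f\in\cH$, the space $\PML^f$ is homeomorphic to $\mathbb S^{6g-7}$. Moreover, the projection
\[\{(f,\nu):f\in\cH,\ \nu\in\PML^f\}\to\cH\]
is a trivial fiber bundle.
\end{maintheorem}

There is no restriction on the size of $f$ or on $\alpha$. The conclusion is false for merely continuous $f$; see Example \ref{ex: continuous}.

To recover $\ML^L(S)$, choose a smooth Euclidean norm on the flat $(\R^3)^*$-bundle over $X$ with holonomy $L$. Its pullback to $T^1X$ contains a flow invariant H\"older line bundle $E_2$, the middle summand of the Anosov splitting of $\rho$ twisted by $\varphi$. The growth of the norm along $E_2$ is the cocycle $G$ of a H\"older potential $f_L$, and the norms can be chosen so that $f_L$ is affine in $\varphi$. The identification $\ML^L(S)\cong\ML^{f_L}$ in \cite[\S4.2 and \S7]{BF} does not use \eqref{eqn: anosov}. Thus Main Theorem \ref{main: holder} implies Main Theorem \ref{main: all}.

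\medskip
These measures are bending data for every $\varphi$. Let $\mathcal C\subset\R^3$ be the open convex cone over the domain $\Omega$ divided by $\rho$. A \emph{convex bent domain} with linear part $L$ is the graph of a convex function $u:\mathcal C\to\R$ with two properties. It is linear on the cone over each leaf and each complementary region of some invariant geodesic lamination of $\Omega$, and $Z(\gamma)=u\circ L(\gamma)-u$ is linear for all $\gamma$. Let $\cB^L$ be the space of such $u$ modulo linear functions, with the topology of locally uniform convergence. Taking the class of $Z$ defines
\[\hol:\cB^L\to H^1(\pi_1S,(\R^3)^*_L).\]

\begin{maintheorem}\label{main: hol}
For all $\rho$ and $\varphi$, there are homeomorphisms $\cB^L\cong\ML^L(S)\cup\{0\}\cong\R^{6g-6}$ that commute with positive scaling. The map $\hol$ is a bijection if and only if \eqref{eqn: anosov} holds. More precisely:
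\begin{enumerate}
\item If $\|\varphi\|_\rho<1$, then $\hol$ is a homeomorphism \cite{BF}.
\item If $\|\varphi\|_\rho=1$, then $\hol(u)=0$ for some non-linear $u$.
\item If $\|\varphi\|_\rho>1$, then $\hol(u)+\hol(u')=0$ only when $u$ and $u'$ are both linear.
\end{enumerate}
\end{maintheorem}

So outside the Anosov locus the sphere cannot be obtained from the holonomy map. The homeomorphism that we construct is only topological, and it is not canonical.

\subsection{Context}

Hatcher and Oertel \cite{HO} proved that the laminations with an ambient transverse affine structure form a space homeomorphic to $\PML(S)\times H^1(S,\R)$. See also \cite{PP} for punctured surfaces. Their setting corresponds to potentials given by closed $1$-forms, that is, to Fuchsian $\rho$. There the weights on a train track satisfy linear equations. For a general potential, the coefficients of these equations depend on the unknown lamination, and they do not come from a flat bundle over $S$ \cite[\S6]{BF}. On the boundary $\|\varphi\|_\rho=1$, bent surfaces arise in \cite{BF2} as boundaries of convex hulls, for cocycles in a certain convex cone.

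Our proof has three steps. First, we expand the potential in cylinder functions and slide each term along the flow to the place where the transverse measure is smallest. In the resulting gauge, differences of solutions obey an inequality of Lasota--Yorke type \cite{LY}, however large $f$ is. Sliding terms by coboundaries goes back to Sinai's lemma \cite{Bowen}, and convergence comes from the polynomial bound of Birman and Series \cite{BS}.

Second, we linearize along a lamination. The kernel is a twisted version of Bonahon's space of transverse H\"older distributions \cite{Bon}. There may be a cokernel, but its dimension does not change along the ray $\{sf:s>0\}$.

Third, we use downward induction on laminations to carry a local product structure along this ray, starting from small $s$, where train track charts are available. This step is modeled on Thom's isotopy lemmas \cite{Mather}, with Siebenmann's bundle theorem \cite{Sie} in place of vector fields.

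\subsection{Outline of the paper}

Section \ref{sec: prelim} sets up a symbolic model. Section \ref{sec: estimates} constructs the gauge and proves the basic estimate, and Section \ref{sec: linear} contains the linear theory. Section \ref{sec: stratum} describes the measures whose support is close to a given lamination. Section \ref{sec: small} treats small potentials and rays. Main Theorem \ref{main: holder} is proved in Section \ref{sec: sphere} and Main Theorem \ref{main: hol} in Section \ref{sec: bent}. The Appendix gives the continuous counterexample.

\section{Preliminaries}\label{sec: prelim}

Throughout, $N=6g-6$.

\subsection{Geodesic laminations}

We use the following standard facts \cite{CEG}. Hausdorff limits of geodesic laminations are geodesic laminations. A lamination consists of finitely many minimal sublaminations and finitely many isolated leaves, each end of which is asymptotic to a leaf of a minimal sublamination. These numbers are bounded in terms of $g$, so strictly increasing chains of laminations have bounded length.

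A thin neighborhood of the boundary of a complementary region contains no complete geodesic of that region. Hence every lamination $\lambda$ has a neighborhood containing no lamination $\lambda'\supsetneq\lambda$.

Finally, $\PML(S)\cong\mathbb S^{N-1}$, and the mapping class group acts minimally on it \cite{FLP}.

\subsection{Words and cuts}\label{subsec: words}

The union of all simple complete geodesics of $X$ is closed and nowhere dense \cite{BS}. Choose a geodesic triangulation with vertices outside this union. Let $\Sigma$ be the compact set of unit vectors that are based on an edge and tangent to a simple complete geodesic. They are uniformly transverse to the edges. Let $\sigma:\Sigma\to\Sigma$ be the first return map. Then $\iota\sigma\iota=\sigma^{-1}$, so $\jmath=\iota\sigma$ is an involution. We regard laminations as subsets of $\Sigma$, and write $S_i\psi$, $i\in\mathbb Z$, for the Birkhoff sums of a function $\psi$.

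Each $q\in\Sigma$ crosses a bi-infinite sequence $(e_i)$ of co-oriented edges. A \emph{word} with window $[i,k]$, where $i\le0\le k$, is a sequence $p=(e_i,\dots,e_k)$ that occurs in this way. We also write $p$ for the corresponding clopen subset of $\Sigma$, and put $|p|=k-i$. An \emph{$n$-word} has window $[-n,n]$. The pasts through a co-oriented edge are ordered from left to right, and so are the futures. The coding has the following properties.
\begin{enumerate}[(C1)]
\item The number of words with $|p|\le n$ is bounded by a polynomial in $n$. This is the count in \cite{BS}: a simple arc is determined by its normal coordinates and the positions of its ends.
\item Points of one $n$-word are $O(e^{-cn})$-close, and points that are $e^{-C(n+1)}$-close lie in one $n$-word.
\item Two geodesics missing the vertices cross if and only if, at some common edge, their pasts and their futures are ordered oppositely.
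\item There is $m_*\ge1$ such that any bi-infinite sequence whose blocks of $2m_*+1$ letters are all words is the sequence of a geodesic.
\end{enumerate}
Properties (C2) and (C4) follow from hyperbolicity and shadowing, because simple geodesics stay a definite distance from the vertices.

A word $p$ has four \emph{cuts}. Two of them are the sets of points through $e_0$ whose next $k$ edges lie strictly, respectively weakly, to the left of $(e_0,\dots,e_k)$. The other two are defined in the same way from the past of $p$.

Call a finite $\iota$-invariant measure $x$ on $\Sigma$ \emph{laminar} if it is supported in a lamination. By (C3), its restriction to a co-oriented edge $e_0$ is the image of Lebesgue measure on $[0,x(e_0)]$ under a map that is monotone for both orders. A cut $I$ then corresponds to the interval $[0,x(I)]$. A word $p$ corresponds to the possibly empty interval
\begin{equation}\label{eqn: interval}
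\Big(\max_{I\text{ strict cut of }p}x(I),\ \min_{I\text{ weak cut of }p}x(I)\Big).
\end{equation}

\subsection{Equivariant measures on the section}

Call a function $a$ on $\Sigma$ \emph{odd} if $a\circ\jmath=-a$. For continuous odd $a$, put
\[D_ax=e^{a/2}x-\jmath_*(e^{a/2}x),\qquad M^a=\{x\text{ laminar}:D_ax=0\}.\]
The equation says that $x(\sigma A)=\int_Ae^a\,dx$ for Borel sets $A$. We write $x(\psi)$ for $\int\psi\,dx$.

For $f\in\cH$, let $F(q)$ be the integral of $f$ up to the return time $r(q)$. Then $F$ is odd, and
\[\nu=\int_\Sigma\int_0^{r(q)}G(q,t)\,\delta_{g_tq}\,dt\,dx(q)\]
identifies $M^F$ with $\ML^f\cup\{0\}$, as in \cite[\S4.2]{BF}. The identification and its inverse are jointly continuous in $f$ and the measure.

\subsection{Topological submersions}

A map $E\to B$ of metrizable spaces is a \emph{submersion with $d$-dimensional fibers} at a point if some neighborhood of the point is homeomorphic over $B$ to $U\times\R^d$, with $U\subset B$ open. For fibers with boundary we also allow a half-space. Pullbacks of submersions are submersions. We need three results.
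\begin{enumerate}[(T1)]
\item A proper submersion whose fibers are manifolds, possibly with boundary, is a locally trivial bundle \cite[\S6]{Sie}. It is therefore trivial over a contractible base.
\item A closed $d$-manifold homotopy equivalent to $\mathbb S^d$ is homeomorphic to $\mathbb S^d$ \cite{Newman,Freedman,MT}. By capping off and applying \cite{Brown}, a compact contractible manifold bounded by a sphere is a ball.
\item For a ball bundle over a metrizable base, every trivialization of the boundary sphere bundle extends. Indeed, the homeomorphisms of a ball that fix its boundary form a contractible group, by the Alexander trick.
\end{enumerate}

\section{A gauge and an estimate}\label{sec: estimates}

Fix $f_0\in\cH$, with associated function $F_0$ on $\Sigma$.

\subsection{Weighted algebras}

By (C2), there is $\kappa>0$ such that, for every $f\in\cH$, the oscillation of $F$ on an $n$-word is at most $C\|f\|_\cH e^{-8\kappa n}$. For a word $p$ and $s\in[0,1]$, define
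\[A(p)=\sup\{e^{-S_iF_0(q)}:q\in p,\ i\text{ in the window of }p\}\ge1,\qquad\omega_s(p)=A(p)^se^{\kappa|p|}.\]
Thus $A(p)$ is the largest factor by which mass shrinks when it is transported along $p$.

For $i$ in the window, the oscillation of $S_iF_0$ on $p$ is uniformly bounded. So any single $q\in p$ computes $A(p)$ up to a uniform factor. In particular, if $p'$ is a truncation of $p$, then
\begin{equation}\label{eqn: truncation}
\omega_s(p')\le Ce^{-\kappa(|p|-|p'|)}\omega_s(p).
\end{equation}

Let $\cA_s$ be the space of functions $\psi=\sum c_p1_p$ on $\Sigma$ with finite norm $\|\psi\|_s=\inf\sum|c_p|\omega_s(p)$, where the infimum is over all such expansions. Since $\omega_s(p\cap p')\le\omega_s(p)\omega_s(p')$, this is a separable Banach algebra. Locally constant functions are dense in it, and $\iota$ and $\sigma^{\pm1}$ act boundedly. A cut $I$ of $p$ is a union of truncations of $p$ and words that branch off them, so \eqref{eqn: truncation} gives
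\begin{equation}\label{eqn: cut norm}
\|1_I\|_s\le C\omega_s(p).
\end{equation}
The norm of a functional $z\in\cA_s^*$ is $\|z\|_s=\sup_p|z(p)|/\omega_s(p)$. For a signed measure $\mu$ it is at most the total variation $|\mu|$. Let $|z|_n$ be the sum of $|z(p)|$ over all $n$-words.

We abbreviate $\cA=\cA_1\subset\cA_s$, with norm $\|\cdot\|$, and denote its odd part by $\cA^-$.

\begin{lemma}\label{lem: gauge}
There are bounded linear maps $f\mapsto a_f\in\cA^-$ and $f\mapsto h_f\in C(\Sigma)$ on $\cH$ with
\[h_f\circ\iota=h_f\quad\text{and}\quad a_f=F+h_f\circ\sigma-h_f.\]
Put $a_0=a_{f_0}$. For $s\in[0,1]$, the function $e^{sa_0/2}$ is within $Ce^{-\kappa m}$ in $\cA$ of a function that is constant on $m$-words.
\end{lemma}

\begin{proof}
Choose a point $q_p$ in each $n$-word, for every $n$. Telescoping gives $F=\sum c_p1_p$, where $c_p$ is linear in $f$ and $|c_p|\le C\|f\|_\cH e^{-8\kappa n}$ for an $n$-word $p$. Let $i\in[-n,n]$ minimize $S_iF_0(q_p)$, and put $p^*=\sigma^ip$. Then $A(p^*)\le C$, and $1_{p^*}-1_p$ is the coboundary of a function bounded by $n$.

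By (C1), the series $F^*=\sum c_p1_{p^*}$ converges for the larger weight $A(p)e^{2\kappa|p|}$, and $F^*=F+h\circ\sigma-h$ with $h$ continuous. Take $a_f=(F^*-F^*\circ\jmath)/2$ and $h_f=(h+h\circ\iota)/2$.

The larger weight also defines a Banach algebra, in which $e^{sa_0/2}$ is bounded. Discarding the words with $|p|>m$ from its expansion proves the last claim.
\end{proof}

Multiplication by $e^{h_f}$ identifies $M^F$ with $M^{a_f}$. We may therefore study $M^a$ for $a\in\cA^-$ near the segment $\{sa_0:0\le s\le1\}$.

\subsection{Differences of laminar measures}

Call $z\in\cA_s^*$ \emph{tame} if, for every $n$, it agrees on $n$-words with a difference of two laminar measures.

\begin{lemma}\label{lem: chain}
Let $z$ be tame and $\psi\in\cA_s$. For a cut $I$,
\[|z(\psi1_I)|\le\sup|\psi|\cdot|z(I)|+C\|\psi\|_s\|z\|_s.\]
For a word $p$, let $\Delta$ be the maximum of $|z(I)|$ over its cuts. Then
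\[|z(p)|\le2\Delta\quad\text{and}\quad|z(\psi1_p)|\le2\Delta\sup|\psi|+C\|\psi\|_s\|z\|_s.\]
\end{lemma}

\begin{proof}
By density, assume that $\psi=\sum c_{p'}1_{p'}$ is a finite sum. We may then compute with $x-x'$, for laminar $x$ and $x'$. On each edge, pull $\psi$ back by the monotone parameterizations of $x$ and $x'$, and extend by zero. This gives functions $\Psi$ and $\Psi'$ on $[0,\infty)$, bounded by $\sup|\psi|$.

By \eqref{eqn: interval} and \eqref{eqn: cut norm}, the two intervals that correspond to $p'$ have symmetric difference at most $C\omega_s(p')\|z\|_s$. Hence
\[\|\Psi-\Psi'\|_{L^1}\le C\sum|c_{p'}|\omega_s(p')\|z\|_s.\]
Now integrate $\Psi$ and $\Psi'$ over the intervals that correspond to $I$ or to $p$. Their endpoints differ by at most $|z(I)|$ or $\Delta$, respectively.
\end{proof}

\begin{proposition}\label{prop: estimate}
There are $C$, $\epsilon_0>0$ and $m_0$ such that the following holds. If $s\in[0,1]$, if $a\in\cA^-$ has $\|a-sa_0\|<\epsilon_0$, and if $z\in\cA_s^*$ is tame, then for every word $p$,
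\begin{equation}\label{eqn: gain}
|z(p)|\le C\omega_s(p)\big(\|D_az\|_s+e^{-\kappa|p|/2}\|z\|_s\big).
\end{equation}
Moreover,
\begin{equation}\label{eqn: fredholm}
\|z\|_s\le C\big(\|D_az\|_s+|z|_{m_0}\big).
\end{equation}
If $f_0=0$, one can take $m_0=1$, however small $\kappa$ is.
\end{proposition}

\begin{proof}
Put $\cL\psi=(e^{-a}\psi)\circ\sigma^{-1}$. Since $z$ is $\iota$-invariant, $z(\psi)-z(\cL\psi)=(D_az)(e^{-a/2}\psi)$. Hence
\[|z(\psi)-z(\cL^l\psi)|\le C_l\|\psi\|_s\|D_az\|_s.\]

Let $I$ be a future cut of $p=(e_0,\dots,e_k)$, with $k\ge l$. Let $p_0=(e_0,\dots,e_l)$, and let $I'$ be the corresponding cut of $p'=(e_l,\dots,e_k)$, taken with window $[0,k-l]$. Then $I\setminus p_0$ is a union of $l$-words, and
\[\cL^l1_{I\cap p_0}=\psi1_{I'},\qquad\text{where }\psi=\cL^l1_{p_0}.\]
Lemma \ref{lem: chain} and \eqref{eqn: cut norm} give
\begin{equation}\label{eqn: step}
|z(I)|\le\sup\psi\cdot|z(I')|+C_l\|z\|_s+C_l\,\omega_s(p)\|D_az\|_s.
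\end{equation}
For $q\in p$ we have, with $C_0$ independent of $l$,
\[\sup\psi\le C_0e^{\epsilon_0l}e^{-sS_lF_0(q)}\quad\text{and}\quad e^{-sS_lF_0(q)}\omega_s(p')\le C_0e^{-\kappa l}\omega_s(p).\]
Take $\epsilon_0=\kappa/4$, and fix $l$ with $C_0^2e^{-\kappa l/4}\le1/2$. Let $\Delta_k$ be the maximum of $|z(I)|/\omega_s(p)$ over the words $p$ with window $[0,k]$ and their future cuts. Then
\[\Delta_k\le\tfrac12e^{-\kappa l/2}\Delta_{k-l}+C\big(\|D_az\|_s+e^{-\kappa k}\|z\|_s\big).\]
Since $\Delta_k\le C\|z\|_s$ for $k<l$, induction gives $\Delta_k\le C(\|D_az\|_s+e^{-\kappa k/2}\|z\|_s)$. The involution $\iota$ takes a past cut to the complement of a future cut in an edge, so past cuts obey the same bound.

Now \eqref{eqn: gain} follows from Lemma \ref{lem: chain} and \eqref{eqn: truncation}. Choosing $m_0$ with $Ce^{-\kappa m_0/2}\le1/2$ gives \eqref{eqn: fredholm}.

If $f_0=0$ and $a=0$, take $l=1$. Then $\psi$ is the indicator of a word of length one. The proof of Lemma \ref{lem: chain} shows that the middle term of \eqref{eqn: step} can be replaced by $C|z|_1$. Iterating gives
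\[|z(I)|\le C(k+1)|z|_1+Ce^{\kappa k}\|D_0z\|_s,\]
which implies \eqref{eqn: fredholm} with $m_0=1$. This persists for small $a$, because $\|D_az-D_0z\|_s\le C\|a\|\|z\|_s$.
\end{proof}

\section{Twisted cocycles on a lamination}\label{sec: linear}

Let $\lambda$ be a lamination. Let $Z_s(\lambda)$ be the space of $\iota$-invariant finitely additive real functions $z$ on the clopen subsets of $\lambda$ with $\sup_p|z(p\cap\lambda)|/\omega_s(p)<\infty$. Give the restriction algebra $\cA_s|_\lambda$ its quotient norm.

\begin{lemma}
$Z_s(\lambda)$ is the space of $\iota$-invariant bounded functionals on $\cA_s|_\lambda$. Its elements are tame.
\end{lemma}

\begin{proof}
We must check that $\sum c_pz(p\cap\lambda)=0$ whenever an expansion $\psi=\sum c_p1_p$ in $\cA_s$ vanishes on $\lambda$. By (C3), a non-empty set $p\cap\lambda$ is a difference of two nested clopen initial segments of $\lambda\cap e_0$, both of which are traces of cuts of $p$. By the bound in \eqref{eqn: cut norm}, we may regroup the two sums as $\sum d_J1_J$ and $\sum d_Jz(J)$, over the non-empty clopen initial segments $J$. The coefficient $d_J$ is the jump of $\psi|_\lambda$ at the right end of $J$, so it vanishes.

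For tameness, realize the values of $z$ on $n$-words by atoms in $\lambda$.
\end{proof}

Let $V_s(\lambda)$ be the kernel of $D_{sa_0}$ on $Z_s(\lambda)$. This operator takes values in the dual of the odd part of $\cA_s|_\lambda$, and it is an adjoint. By \eqref{eqn: fredholm}, it has finite dimensional kernel and closed range. By the closed range theorem, its range is the annihilator of the odd functions $e^{-sa_0/2}\xi$, where $\xi\in\cA_s|_\lambda$ solves
\begin{equation}\label{eqn: covector}
\xi\circ\iota=-\xi,\qquad\xi\circ\sigma=e^{-sa_0}\xi.
\end{equation}

The connected components of the set of unit tangents to $\lambda$ divide $\lambda\subset\Sigma$ into finitely many invariant clopen sets, its \emph{components}. For $s>0$, call a pair $\{\Lambda,\iota\Lambda\}$ of components \emph{resonant} if \eqref{eqn: covector} has a solution that is positive on $\Lambda$. In that case $\Lambda\ne\iota\Lambda$.

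\begin{lemma}\label{lem: cokernel}
Resonance does not depend on $s\in(0,1]$. For these $s$, the range of $D_{sa_0}$ has codimension equal to the number $k_\lambda$ of resonant pairs.
\end{lemma}

\begin{proof}
We first show that the sign of a solution $\xi$, in $\{+,0,-\}$, is constant on each component. It is constant along orbits, and hence on every minimal set.

Suppose that $q,q'\in\lambda$ have the same future. A word that contains exactly one of $\sigma^kq$ and $\sigma^kq'$ reaches more than $k$ steps into the past. Its weight is therefore at least $c\,e^{\kappa k}e^{sS_kF_0(q)}$, and so
\[|\xi(\sigma^kq)-\xi(\sigma^kq')|\le Ce^{-\kappa k}e^{-sS_kF_0(q)}.\]
By \eqref{eqn: covector}, this means $|\xi(q)-c_k\xi(q')|\le Ce^{-\kappa k}$, where the numbers $c_k>0$ are bounded away from $0$ and $\infty$. So $\xi(q)$ and $\xi(q')$ have the same sign. A component consists of minimal sets joined by leaves asymptotic to them, so the sign is constant on it.

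A solution that vanishes at one point of a component thus vanishes on all of it. Hence each resonant pair contributes exactly one dimension of solutions, and the other components contribute none.

Now let $\xi>0$ on $\Lambda$, for some $s>0$. Then the sums $S_iF_0$ are bounded on $\Lambda$, so $A(p)$ is bounded on the words meeting $\Lambda$. Thus $\cA_{s'}|_\Lambda$ is the same algebra for all $s'\in[0,1]$. It contains $\log\xi$. Indeed, for a locally constant $\xi_0$ close to $\xi$, the element $(\xi-\xi_0)/\xi_0$ has spectral radius at most $\|\xi-\xi_0\|_s\sup\xi_0^{-1}<1$. Hence $\xi^{s'/s}$, extended antisymmetrically to $\iota\Lambda$ and by zero elsewhere, solves \eqref{eqn: covector} for $s'$.
\end{proof}

A tuple $v\in\cA^j$ defines a linear map $z\mapsto z(v)\in\R^j$.

\begin{lemma}\label{lem: kernel}
The dimension of $V_s(\lambda)$ is constant for $s\in(0,1]$. The pairs $(s,v)$ such that $v$ is injective on $V_s(\lambda)$ form an open subset of $[0,1]\times\cA^j$.
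\end{lemma}

\begin{proof}
We have $A(p)\le e^{C|p|}$. So for $s'$ close to $s$, \eqref{eqn: gain} shows that $D_{s'a_0}$ has the same kernel in $Z_s(\lambda)$ as in $Z_{s'}(\lambda)$. On the fixed space $Z_s(\lambda)$, these operators vary continuously in norm. If $v$ is injective on $V_s(\lambda)$, then $(D_{sa_0},v)$ is bounded below, and this is an open condition.

For $s>0$, the operators are Fredholm, with locally constant index. The dimension of the cokernel is upper semicontinuous, so it is at most $k_\lambda$ for $s'$ near $s$. The solutions $\xi^{s'/s}$ lie in $\cA_s|_\lambda$, so it is at least $k_\lambda$.
\end{proof}

\section{Measures supported near a lamination}\label{sec: stratum}

\subsection{From weights to measures}

Given $m\ge1$, call a word with window $[1-m,m]$ a \emph{switch}. A switch $B$ is a union of at most two $m$-words, and $\jmath B$ is a different switch.

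\begin{lemma}\label{lem: sources}
For all large $m$, there are $K$ and $\epsilon_1>0$ with the following property. Let $s\in[0,1]$, let $a\in\cA^-$ have $\|a-sa_0\|<\epsilon_1$, and let $z\in\cA_s^*$ be tame. Suppose that $D_az=\mu+\mu'$ for signed measures $\mu$ and $\mu'$, where $\mu$ has constant sign on each switch. Then
\[\|z\|_s+|\mu|\le K(|z|_m+|\mu'|).\]
If $f_0=0$, this holds for all $m\ge1$.
\end{lemma}

\begin{proof}
The sign condition gives $|\mu|\le|\mu'|+2\sum_B|z(e^{a/2}1_B)|$. By Lemma \ref{lem: gauge}, $e^{a/2}$ is the sum of a function constant on $m$-words and a remainder of norm at most $C(e^{-\kappa m}+\epsilon_1)$. The cuts of a switch are unions of $m$-words. So Lemma \ref{lem: chain} and (C1) give a polynomial $P$ with
\[|\mu|\le|\mu'|+C_m|z|_m+P(m)(e^{-\kappa m}+\epsilon_1)\|z\|_s.\]
For $m\ge m_0$, \eqref{eqn: fredholm} gives $\|z\|_s\le C(|\mu|+|\mu'|+|z|_m)$. Choose $m$ large and then $\epsilon_1$ small to absorb the last term of the display. When $f_0=0$, the term $e^{-\kappa m}$ is absent and $m_0=1$.
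\end{proof}

Fix a non-empty lamination $\lambda$ and an $m\ge m_*$ for which Lemma \ref{lem: sources} holds. We use the following notation.
\begin{itemize}
\item $H$ is the set of $m$-words meeting $\lambda$, and $W$ is the space of $\iota$-invariant functions $H\to\R$.
\item $R$ is the indicator function of the union of the other $m$-words.
\item $\Theta\subset\cA^-$ is spanned by the functions $1_B-1_{\jmath B}$, for the switches $B$ meeting $\lambda$.
\end{itemize}
One may think of $H$ as a train track carrying $\lambda$, and of $x(R)$ as the mass of $x$ off this track.

\begin{lemma}\label{lem: existence}
Let $x_*\in M^{a_*}$, where $\|a_*-sa_0\|<\epsilon_1$. Suppose that $x_*(R)=0$ and $x_*|_H>0$. For each $(a,w)\in\cA^-\times W$ near $(a_*,x_*|_H)$, there are unique $\theta\in\Theta$ and $x\in M^{a+\theta}$ with $x(R)=0$ and $x|_H=w$. They depend continuously on $(a,w)$.
\end{lemma}

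\begin{proof}
For $p\in H$, take an interval $J_p$ of length $w(p)$, and let $\iota:J_p\to J_{\iota p}$ be the reflection. For a switch $B$ meeting $\lambda$, form $J_B$ by concatenating the intervals $J_p$ with $p\subset B$, in the order of their pasts. Choose one switch from each pair $\{B,\jmath B\}$. Consider the families $T$ of decreasing bi-Lipschitz homeomorphisms $J_B\to J_{\jmath B}$ for the chosen $B$, with a fixed large constant. They form a compact convex set in the uniform topology.

Extend each $T$ to an involution. Away from a countable set, the $\iota T$-orbit of a point $y$ visits a sequence of intervals $J_p$ with overlapping words. By (C4), this is the sequence of a geodesic. We claim that these geodesics cross neither each other nor themselves. A crossing as in (C3) with fewer than $2m$ common edges would be visible in two words of $H$, and so would occur in $\lambda$. Two orbits with at least $2m$ common edges enter some $J_B$ in the order of their pasts, and they keep this order until they separate. This proves the claim.

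We obtain a map $y\mapsto c_T(y)\in\Sigma$, and the image of Lebesgue measure is a laminar measure with weights $w$. Define a new family $\widehat T$ by
\[|\widehat T'|=\exp(a\circ c_T+\theta_B)\quad\text{on }J_B,\]
where the constant $\theta_B$ is fixed by the length of $J_{\jmath B}$. Its bi-Lipschitz constant is bounded in terms of $a$ and $w$ alone. If $T_i\to T$, then $c_{T_i}\to c_T$ almost everywhere, so $T\mapsto\widehat T$ is continuous. Schauder's theorem gives a fixed point. Its measure lies in $M^{a+\theta}$, for $\theta=\sum\theta_B(1_B-1_{\jmath B})$.

Now let $(x,\theta)$ be any solution. Then $D_{a_*}(x-x_*)=\mu+\mu'$, where
\[\mu=D_ax=(1-e^\theta)e^{a/2}x\quad\text{and}\quad|\mu'|\le C\|a-a_*\|x(\Sigma).\]
By Lemma \ref{lem: sources}, $(x,\theta)\to(x_*,0)$ as $(a,w)\to(a_*,x_*|_H)$. In particular, $(x_*,0)$ is the only solution at $(a_*,x_*|_H)$. It also follows that any nearby solution $(x,a+\theta)$ can take the place of $(x_*,a_*)$ in this argument. This proves uniqueness and continuity.
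\end{proof}

\subsection{The stratum of a lamination}\label{subsec: stratum}

Enlarge $m$ so that no switch meets two components of $\lambda$, and so that $R$ does not vanish identically on any lamination $\lambda'\supsetneq\lambda$. This choice does not depend on $s$. For each resonant pair $\{\Lambda_i,\iota\Lambda_i\}$, choose a switch $B_i$ meeting $\Lambda_i$. Let $\Theta_0\subset\Theta$ be the $k_\lambda$-dimensional span of the functions $1_{B_i}-1_{\jmath B_i}$.

\begin{definition}
A \emph{triple} is $(x,a,v)$ with $a\in\cA^-$, $x\in M^a$ and $v\in\cA^j$. For $n\ge m$, it is \emph{$n$-near} $(\lambda,s,v_0)$ if $x$ is positive on every $n$-word meeting $\lambda$, and
\[\|a-sa_0\|+\|v-v_0\|<1/n.\]
The \emph{stratum} $\cS$ consists of the $n$-near triples with $x(R)=0$.
\end{definition}

Being $n$-near is an open condition, and it is invariant under scaling $x$. For the rest of this section, let $s\in(0,1]$ and suppose that $v_0:V_s(\lambda)\to\R^j$ is an isomorphism.

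\begin{lemma}\label{lem: compare}
There is $K$ such that the following holds for large $n$. Suppose that
\begin{equation}\label{eqn: pair}
(x',a,v)\in\cS,\quad x'(\Sigma)\le2,\quad(x,a+\theta,v)\text{ is $n$-near},\quad\theta\in\Theta_0,\quad x(v)=x'(v).
\end{equation}
Then $\|x-x'\|_s\le K(x(R)+\|\theta\|)$. If $x(R)=0$, then $x=x'$ and $\theta=0$.
\end{lemma}

\begin{proof}
Note that $x=x'$ forces $\theta=0$. Suppose that one of the two claims fails along a sequence with $n,K\to\infty$, and put $z_n=(x_n-x_n')/\|x_n-x_n'\|_s$. After passing to a subsequence, $z_n\to z$ weak-$*$ in $\cA_s^*$ and $\supp x_n\to\lambda'\supset\lambda$. Also $\supp x'_n\to\lambda$, by the choice of $m$. In both cases $z(v_0)=0$ and $z(R)=0$. We have
\[D_{a_n+\theta_n}z_n=\sum_id_{i,n}(\mu_{i,n}-\jmath_*\mu_{i,n}),\qquad|d_{i,n}|\le\frac{C\|\theta_n\|}{\|x_n-x_n'\|_s},\]
where $\mu_{i,n}$ is a probability measure on $B_i\cap\supp x_n'$.

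We claim that $d_{i,n}\to0$. This is immediate if the inequality fails. If the second claim fails, then $\lambda'=\lambda$, so $z\in Z_s(\lambda)$. The numbers $d_{i,n}=(D_{a_n+\theta_n}z_n)(B_i)$ are bounded. Any subsequential limit has
\[D_{sa_0}z=\sum_id_i(\mu_i-\jmath_*\mu_i),\]
with $\mu_i$ a probability measure on $\Lambda_i$. Pair this with $e^{-sa_0/2}\xi$, where $\xi$ solves \eqref{eqn: covector}, is positive on $\Lambda_i$, and vanishes off $\Lambda_i\cup\iota\Lambda_i$. This gives $d_i=0$.

Thus $D_{sa_0}z=0$, and $z\ne0$ by \eqref{eqn: fredholm}. The functional $z$ is supported on $\lambda'$ and is non-negative on the words missing $\lambda$. Since $z(R)=0$, it vanishes on all clopen subsets of $\{R=1\}$. By the equation, the same holds on every $\sigma$-translate of this set. These translates cover $\lambda'\setminus\lambda$, by the choice of $m$. Hence $z\in V_s(\lambda)$, which contradicts $z(v_0)=0$.
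\end{proof}

\begin{proposition}\label{prop: stratum}
For large $n$, the map
\[\cS\to(\cA^-/\Theta_0)\times\cA^j\times\R^j,\qquad(x,a,v)\mapsto([a],v,x(v)),\]
is an open embedding.
\end{proposition}

\begin{proof}
It is injective by Lemma \ref{lem: compare}. Choose a closed complement $\cA'$ of $\Theta$ in $\cA^-$. Near a point $(x_*,a_*,v_*)$ of $\cS$, Lemma \ref{lem: existence} provides coordinates $(a',v,w)\in(a_*+\cA')\times\cA^j\times W$. In these coordinates, our map is a continuous family, indexed by $(a',v)$, of injections
\[w\mapsto([\theta],x(v))\in(\Theta/\Theta_0)\times\R^j.\]
By invariance of domain, it suffices to show that $\dim W\ge j+\dim\Theta-k_\lambda$.

Choose a point $q\in\lambda$ in one switch of each pair meeting $\lambda$. The measures $\delta_q-\delta_{\jmath q}$ span a space of dimension $\dim\Theta$. By Lemma \ref{lem: cokernel}, its preimage under $D_{sa_0}$ in $Z_s(\lambda)$ has dimension at least $j+\dim\Theta-k_\lambda$. By Lemma \ref{lem: sources}, this preimage injects into $W$.
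\end{proof}

\section{Small potentials and rays}\label{sec: small}

\subsection{Charts near the zero potential}

\begin{lemma}\label{lem: chart}
For each non-empty lamination $\lambda$, there are $n$ and a locally constant map $\zeta:\Sigma\to\R^N$ with the following properties.
\begin{enumerate}
\item On the space of pairs $(x,a)$ with $x\in M^a$, $\|a\|<1/n$, and $x$ positive on the $n$-words meeting $\lambda$, the map $(x,a)\mapsto(a,x(\zeta))\in\cA^-\times\R^N$ is a local homeomorphism.
\item For all small $s$, the map $\zeta$ is injective on $V_s(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A model chart.} Let $\lambda_0$ be a maximal lamination that is the support of an invariant transverse measure. Define $H$, $W$ and $\Theta$ from $\lambda_0$ with $m=m_*$. By maximality and compactness, there is $n_0\ge m$ such that any lamination meeting all the $n_0$-words of $\lambda_0$ meets only the $m$-words in $H$. The switch map
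\[\partial:W\to\Theta,\qquad\partial w=\sum_Bw(B)(1_B-1_{\jmath B}),\]
is onto. Indeed, an element of its cokernel gives a continuous function on $\lambda_0$ that is $\sigma$-invariant and changes sign under $\iota$. Such a function vanishes, since $\lambda_0$ is minimal and non-orientable. Choose a locally constant $\zeta_0$, constant on $m$-words, such that $w\mapsto(w(\zeta_0),\partial w)$ is an isomorphism.

Work in the algebra defined by the zero potential and an arbitrary exponent $\kappa'>0$. Lemmas \ref{lem: sources} and \ref{lem: existence} hold there with our $m$. Suppose that $x,x'\in M^a$ are supported on $H$ and agree on $\zeta_0$. Then $z=x-x'$ satisfies
\[|z|_m\le C|\partial(z|_H)|\le C\|a\|\|z\|_0\le C\|a\||z|_m.\]
So $z=0$ if $a$ is small. As in Proposition \ref{prop: stratum}, invariance of domain shows that $(a,x(\zeta_0))$ is a local homeomorphism, wherever $a$ is small and $x$ is positive on the $n_0$-words of $\lambda_0$. Taking $a=0$ shows that $\zeta_0$ has $N$ components. Note that $n_0$ and $\zeta_0$ do not depend on $\kappa'$.

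\emph{The general case.} The lamination $\lambda$ contains the support of an invariant transverse measure. By minimality of the action on $\PML(S)$, there is a mapping class $\Phi$ such that $\Phi(\lambda)$ meets every $n_0$-word of $\lambda_0$. It acts on the geodesics of $\widetilde X$ through a bi-H\"older map of the circle at infinity, preserving simplicity and crossings.

For each lift of a point $q\in\Sigma$, choose an edge crossed by the $\Phi^{-1}$-image of its geodesic, and let $\pi(q)\in\Sigma$ be that crossing. Since $\Sigma$ is totally disconnected, the choice can be made equivariant, locally constant, and unchanged by $\iota$. Then $\pi$ is a H\"older local homeomorphism that commutes with $\iota$, and its image meets every orbit. Counting edges in $\widetilde X$ gives a locally constant integer $\tau$ with $\pi(\sigma q)=\sigma^{\tau(q)}\pi(q)$. Put
\[a^\Phi(q)=S_{\tau(q)}a(\pi q).\]
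Pullback by $\pi$ is a change of transversal, and so is a bijection $M^a\to M^{a^\Phi}$. Its inverse transports mass along leaves with the factors $e^{S_ia}$. Both maps are jointly continuous in $a$ and the measure.

Elements of $\cA$ are H\"older. So for small enough $\kappa'$, telescoping as in Lemma \ref{lem: gauge} shows that $a\mapsto a^\Phi$ is a bounded linear map into the odd part of the algebra of the model chart. Pulling back that chart proves (1), with $\zeta(q)=\sum_{\pi q'=q}\zeta_0(q')$.

By Lemma \ref{lem: kernel}, it suffices to prove (2) for $s=0$. Let $z\in V_0(\lambda)$ have $z(\zeta)=0$. Then $\pi^*z$ is finitely additive, invariant under $\sigma$ and $\iota$, and supported on $\Phi(\lambda)$. It vanishes on $m$-words, by the choice of $\zeta_0$. Suppose that it vanishes on the words of length at most $k+1$. Its values on the two-sided extensions of a word of length $k$ form a $2\times2$ array with zero row and column sums. One entry vanishes by (C3), so they all do. By induction $\pi^*z=0$, and hence $z=0$.
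\end{proof}

\subsection{Scaling a locally constant potential}

The determinants in the next proof are familiar from the theory of gain graphs \cite{Zas}.

\begin{lemma}\label{lem: ray}
Let $a$ be odd and locally constant, let $x\in M^a$ be non-zero, and let $n\ge1$. There is a continuous path $x_t\in M^{ta}$, $t>0$, with $x_1=x$, such that all $x_t$ are positive on the same $n$-words.
\end{lemma}

\begin{proof}
Take $m\ge\max(n,m_*)$ so large that $a$ is constant on switches. Let $H$ be the set of $m$-words meeting $\supp x$. Consider the linear system
\[e^{ta(B)/2}w(B)=e^{ta(\jmath B)/2}w(\jmath B)\]
for $w\in W$. Each column of its matrix is a sum of two terms $\pm e^{tc}$, which may lie in the same row.

Expand a minor along rows or columns with at most one non-zero entry, for as long as possible. What remains has exactly two non-zero entries in each row and column, and so splits into cycles. Therefore each minor is zero or a product of factors $\pm e^{tc}$ and $e^{tc}\pm e^{tc'}$. Its sign does not depend on $t>0$.

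By Cramer's rule, these signs determine the sign patterns of the solutions with minimal support. Every non-negative solution is a sum of non-negative solutions with minimal support. Since there is a positive solution for $t=1$, there is one for every $t>0$. The rank is constant and the positive solutions form convex sets, so we can choose a continuous path $w_t$ of positive solutions through $x|_H$.

Apply the construction of Lemma \ref{lem: existence} to $w_t$, with $T$ affine on each $J_B$. This gives a continuous path $x_t\in M^{ta}$. In the monotone parameterization of $x$, the map $\jmath$ is affine on each switch. Hence $x_1=x$.
\end{proof}

\section{$\PML^f$ is a sphere}\label{sec: sphere}

On the space of triples, consider the map
\[\Pi(x,a,v)=(a,v,x(v))\in\cA^-\times\cA^j\times\R^j.\]
Call a triple \emph{regular} if $\Pi$ is a submersion with $(N-j)$-dimensional fibers there.

\begin{theorem}\label{thm: regular}
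Let $\lambda$ be a non-empty lamination, let $s\in(0,1]$, and suppose that $v_0\in\cA^j$ maps $V_s(\lambda)$ onto $\R^j$. For large $n$, every triple that is $n$-near $(\lambda,s,v_0)$ is regular.
\end{theorem}

Increasing chains of laminations are finite. We may therefore assume the theorem for all $\lambda'\supsetneq\lambda$, and for all $s$, $j$ and $v_0$.

We may also assume that $v_0$ is an isomorphism. Otherwise, add components to make it one. Holding the added functions fixed and forgetting their values turns regularity for the longer tuple into regularity for the shorter one. We use the notation of \S\ref{subsec: stratum}.

\subsection{Away from the stratum}

\begin{lemma}\label{lem: away}
There is $\epsilon>0$ such that, for large $n$:
\begin{enumerate}
\item every $n$-near triple with $x(R)>0$ is regular;
\item if \eqref{eqn: pair} holds with $x(R)>0$ and $\|\theta\|\le\epsilon x(R)$, then $(x,a+\theta,(v,R))$ is regular.
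\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $n\to\infty$ and $\epsilon\to0$. Along a subsequence, $\supp x_n$ converges to a lamination $\lambda'\supset\lambda$. It meets the clopen set $\{R=1\}$, so $\lambda'\neq\lambda$. Since $V_s(\lambda')\supset V_s(\lambda)$, the inductive hypothesis applies to $(\lambda',s,v_0)$. This rules out counterexamples to (1).

For (2), Lemma \ref{lem: compare} shows that $z_n=(x_n-x_n')/x_n(R)$ is bounded in $\cA_s^*$. Also
\[\|D_{a_n+\theta_n}z_n\|_s\le C\|\theta_n\|/x_n(R)\to0.\]
A weak-$*$ limit is an element $z\in V_s(\lambda')$ with $z(v_0)=0$ and $z(R)=1$. So $(v_0,R)$ maps $V_s(\lambda')$ onto $\R^{j+1}$, and the inductive hypothesis applies again.
\end{proof}

\subsection{Along the stratum}

\begin{lemma}\label{lem: along}
For large $n$, regularity is a locally constant property on $\cS$. A point of $\cS$ is regular as soon as $\Pi$, with $v$ held fixed, is a submersion with $(N-j)$-dimensional fibers there.
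\end{lemma}

\begin{proof}
Put $d=N-j$. Fix a point of $\cS$, and scale its measure $x_*$ to have mass one. Split off the factor $\Theta_0$ from the target of $\Pi$, and write its points as $(b,\theta)$. By Proposition \ref{prop: stratum}, a neighborhood of our point in $\cS$ is a continuous graph $(x_b,\theta_b)$ over an open ball $Q$ of parameters $b$. After translating the coordinate $\theta$ by $\theta_b$, we may assume that $\theta_b=0$.

Let $O$ be the set of measures whose values on $n$-words differ from those of $x_*$ by less than a small fixed amount. For small $\delta$ and $Q$, the set
\[U=\{x\in O,\ b\in Q,\ x(R)\le\delta,\ \|\theta\|\le\epsilon\delta\}\]
consists of $n$-near triples. On $U$, Lemma \ref{lem: compare} gives
\begin{equation}\label{eqn: apex}
\|x-x_b\|_s\le K(x(R)+\|\theta\|).
\end{equation}
After shrinking $\delta$ and $Q$, this confines $x$ to a compact subset of $O$. So $U$ is proper over $Q\times\{\|\theta\|\le\epsilon\delta\}$. By Lemma \ref{lem: compare} again, the points $x_b$ are the only points of $U$ with $x(R)=0$. The rest of $U$ is the union of
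\[U_1=\{x(R)>0,\ \|\theta\|\le\epsilon x(R)\}\quad\text{and}\quad U_2=\{\theta\ne0,\ \epsilon x(R)\le\|\theta\|\}.\]

By Lemma \ref{lem: away}(2), the map $(b,\theta,x(R))$ is a proper submersion from $U_1$ to the convex set
\[Q\times\{(\theta,r):0<r\le\delta,\ \|\theta\|\le\epsilon r\}.\]
By (T1), it is a trivial bundle. Its fiber is a closed $(d-1)$-manifold $Y$, possibly empty. Both parts of Lemma \ref{lem: away}, together with (T1), show that $U_2$ is a bundle over $Q\times\{0<\|\theta\|\le\epsilon\delta\}$. Its fibers, which we call \emph{cores}, are compact $d$-manifolds with boundary $Y$. If $\Theta_0=0$, there are no cores. Consider the condition
\begin{equation}\label{eqn: standard}
d\ge0,\quad Y\cong\mathbb S^{d-1},\quad\text{and every core is a $d$-ball},
\end{equation}
where $\mathbb S^{-1}=\emptyset$. It does not depend on $b$.

Suppose that \eqref{eqn: standard} holds. We map $U$, over its base, to the product with the ball of radius $\delta$ in $\R^d$. On $U_1$, use the trivialization to send $\{x(R)=r\}$ to the sphere of radius $r$. By (T3), this extends over $U_2$, sending each core to the ball of radius $\|\theta\|/\epsilon$. Send $x_b$ to the origin. The result is a homeomorphism, since \eqref{eqn: apex} gives continuity of the inverse at the points $x_b$. So every $x_b$ is regular.

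Conversely, suppose that $\Pi$, with $v$ fixed, is a submersion with $d$-dimensional fibers at one point $x_b$. The fiber of $U$ over $(b,0)$ is the cone on $Y$, and it is a $d$-manifold at its apex. The deleted conical neighborhoods and deleted Euclidean neighborhoods of the apex are nested in each other, so $Y$ is homotopy equivalent to $\mathbb S^{d-1}$. By (T2), it is a sphere.

Now take a product chart at $x_b$ inside $U$, and let $\theta\ne0$ be very small. The fiber of $U$ over $(b,\theta)$ is non-empty, and it deformation retracts to its core. By \eqref{eqn: apex}, this core lies in a slice $\R^d$ of the chart. Its inclusion into the fiber is thus both a homotopy equivalence and null-homotopic. So the core is contractible, and it is a ball by (T2). Such parameters $(b,\theta)$ meet every component of the base of $U_2$, so \eqref{eqn: standard} holds.

The two implications prove both statements of the lemma.
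\end{proof}

\subsection{Proof of Main Theorem \ref{main: holder}}

\begin{proof}[Proof of Theorem \ref{thm: regular}]
By Lemma \ref{lem: away}, only the points of $\cS$ remain. Let $\zeta$ be given by Lemma \ref{lem: chart}. Choose $s_1>0$ so small that $\zeta$ is injective on $V_{s_1}(\lambda)$ and $s_1a_0$ lies in the ball where the chart is defined. Choose $j$ components of $\zeta$ that form an isomorphism $v_1:V_{s_1}(\lambda)\to\R^j$.

By Lemma \ref{lem: kernel}, the pairs $(s',v)$ with $v$ an isomorphism on $V_{s'}(\lambda)$ form an open subset of $(0,1]\times\cA^j$. Its slice over each $s'$ is the preimage of $\GL(j,\R)$ under a linear surjection. So after changing the sign of one component of $v_1$ if necessary, there is a path $(s_t,v_t)$, $t\in[0,1]$, in this set from $(s,v_0)$ to $(s_1,v_1)$.

Lemma \ref{lem: along} applies to each $(\lambda,s_t,v_t)$, with the same function $R$. By compactness of $[0,1]$, finitely many of the resulting strata suffice, and there is an $n'$ with the following property. Regularity is constant along any continuous path of triples whose $t$-th point is $n'$-near $(\lambda,s_t,v_t)$ and has $x(R)=0$.

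Take $n$ much larger than $n'/s$, and let $(x,a,v)\in\cS$. By Proposition \ref{prop: stratum} and Lemma \ref{lem: along}, we may perturb this point within $\cS$ so that $a$ is locally constant. We may then move $v$ along a segment to $v_0$. Neither change affects regularity. Lemma \ref{lem: ray} now gives a path
\[t\mapsto\big(x_{s_t/s},\ (s_t/s)a,\ v_t\big)\]
of the above kind. For large $n$, its endpoint lies in the chart of Lemma \ref{lem: chart}. With $v=v_1$ fixed, $\Pi$ is a coordinate projection in that chart, up to sign. So the endpoint is regular by Lemma \ref{lem: along}, and hence so is the starting point.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main: holder}]
The total space is closed in the product of $\cH$ with the compact space of probability measures on $T^1X$. So the projection to $\cH$ is proper.

Fix $f_0\in\cH$. By Lemma \ref{lem: gauge}, the projection is the pullback under $f\mapsto a_f$ of
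\[\{(x,a):x\in M^a,\ x(\Sigma)=1\}\to\cA^-.\]
Let $x\in M^{a_0}$ have mass one and support $\lambda$. Then $x\in V_1(\lambda)$, so the constant function $v_0=1$ maps $V_1(\lambda)$ onto $\R$. The triple $(x,a_0,1)$ is $n$-near $(\lambda,1,1)$ for every $n$, so it is regular by Theorem \ref{thm: regular}.

Thus the projection is a submersion with $(N-1)$-dimensional fibers at every point over $f_0$. Since $f_0$ was arbitrary, (T1) shows that it is a trivial bundle. Its fiber over $0$ is $\PML(S)\cong\mathbb S^{6g-7}$.
\end{proof}

\section{Convex bent domains and their holonomy}\label{sec: bent}

The passage between bent domains and measures is that of \cite[\S3.3 and \S5]{BF}. We recall it to show that it does not need \eqref{eqn: anosov}.

\begin{lemma}\label{lem: bending}
For every $L$, bending is a homogeneous homeomorphism $\ML^{f_L}\cup\{0\}\to\cB^L$. The class $\hol(u)$ depends continuously on $\varphi$ and the measure.
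\end{lemma}

\begin{proof}
The fiber of $E_2$ along a line $\ell\subset\Omega$ consists of the linear forms vanishing on $\ell$. So an element of $\ML^{f_L}$ amounts to an $L$-equivariant form-valued measure $\alpha_\ell\,d\widetilde\nu(\ell)$ on the oriented leaves of an invariant lamination. Here $\widetilde\nu$ is a positive Radon measure invariant under reversal, and $\alpha_\ell=-\alpha_{\bar\ell}$ vanishes on $\ell$ and is positive on its left.

Fix $y_0\in\mathcal C$. Choose a continuous function $\vartheta\ge0$ on oriented lines with $\vartheta(\ell)+\vartheta(\bar\ell)=1$, such that $\vartheta(\ell)=0$ when $\ell$ is far from $[y_0]$ and $\alpha_\ell(y_0)>0$. Put
\[u(y)=\int\vartheta(\ell)\max\{\alpha_\ell(y),0\}\,d\widetilde\nu(\ell).\]
The integrand is continuous and compactly supported, locally uniformly in $y$. So $u$ is convex, is linear on leaves and complementary regions, and depends continuously on the data. Changing $\vartheta$ changes $u$ by a linear function. Hence $u\circ L(\gamma)-u$ is linear, and $u\in\cB^L$.

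Conversely, let $u\in\cB^L$ agree with forms $\alpha$ and $\alpha'$ on complementary regions $P$ and $P'$. By convexity, $\alpha'-\alpha\le0$ on $P$ and $\alpha'-\alpha\ge0$ on $P'$. Suppose that $P$ and $P'$ meet a short transversal near a leaf $\ell$, with $P'$ to the left of $P$. Then $\alpha'-\alpha$ is zero, or its kernel separates $P$ from $P'$ and its direction is close to that of $\alpha_\ell$.

So $du$ has bounded variation along transversals, and its derivative has the form $\alpha_\ell\,d\widetilde\nu(\ell)$. This measure does not depend on the transversal, and it is equivariant. It determines $u$ up to a linear function, since the complementary regions are dense. The two constructions are therefore inverse to each other. Continuity of the inverse follows from homogeneity and compactness of $\PML^{f_L}$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main: hol}]
The homeomorphisms come from Lemma \ref{lem: bending} and Main Theorem \ref{main: holder}. Up to sign, $\hol$ integrates the bending measure along arcs. Under \eqref{eqn: anosov}, this map is the inverse of $\beta_+$ by \cite[\S1.5 and \S5]{BF}, which is (1).

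For (3), suppose that $\hol(u)+\hol(u')=0$. After subtracting a linear function, $h=u+u'$ is $L$-invariant. It is also convex and positively homogeneous. Choose $\gamma$ with $\varphi(\gamma)>\lambda_1^\rho(\gamma)$, so that $L(\gamma)^n\to0$. If $\alpha\le h$ is a supporting linear form, then
\[h(y)=h(L(\gamma)^ny)\ge\alpha(L(\gamma)^ny)\to0.\]
So $h\ge0$.

On the other hand, $h$ tends to zero along the unit vectors $L(\gamma)^{-n}y/\|L(\gamma)^{-n}y\|$, which converge to a vector in $\partial\mathcal C$. The conjugates of $\gamma$ give such sequences for a dense set of boundary directions. So every point of $\mathcal C$ is a positive combination, with bounded coefficients, of the late terms of three such sequences. Sublinearity gives $h\le0$. Thus $h=0$, and the convex functions $u$ and $u'$ are linear. This proves (3). In particular, $\hol$ is not surjective.

For (2), let $\|\varphi\|_\rho=1$, and put $L_t=\rho e^{-t\varphi}$ for $t\in[0,2]$. Since $L_t$ is irreducible, the cohomology vanishes in degrees $0$ and $2$. So the spaces $H^1(\pi_1S,(\R^3)^*_{L_t})$ form a vector bundle of rank $N$ over $[0,2]$. By Main Theorem \ref{main: holder}, the spaces $\PML^{L_t}(S)$ form a trivial $\mathbb S^{N-1}$-bundle.

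By (1) and (3), $\hol$ has no non-trivial zero for $t\ne1$. If it had none for $t=1$, it would define a homotopy of maps $\mathbb S^{N-1}\to\mathbb S^{N-1}$. The map at $t=0$ is a homeomorphism and the map at $t=2$ is not surjective, so their degrees differ. This contradiction proves (2).
\end{proof}

\section{Appendix}

We show that continuity of the potential is not enough in Main Theorem \ref{main: holder}.

\begin{example}\label{ex: continuous}
Let $q_1,\dots,q_r$ be tangent to distinct leaves of a minimal lamination that is not a closed curve, where $r\ge6g-5$. Let $\psi:\R\to[0,1]$ be smooth, with $\psi(0)=1$ and support in $[-1/2,1/2]$.

For each $k\ge1$, the orbit segments $\{g_tq_i:|t|\le2^k\}$ and their reverses are embedded and disjoint. Using disjoint flow boxes around them, choose a smooth $\iota$-invariant function $h_k:T^1X\to[0,k^{-2}2^k]$ with
\[h_k(g_tq_i)=k^{-2}2^k\psi(2^{-k}t)\qquad\text{for }|t|\le2^k,\]
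whose derivative $\dot h_k$ along the flow is $O(k^{-2})$ everywhere. Then $f=\sum\dot h_k$ is continuous, and $f\circ\iota=-f$. Every $h_l$ attains its maximum at $q_i$. So for $2^{k-1}\le|t|\le2^k$,
\[\log G(q_i,t)=\sum_l\big(h_l(g_tq_i)-h_l(q_i)\big)\le-k^{-2}2^k.\]
Each measure $\int_\R G(q_i,t)\delta_{g_tq_i}\,dt$ is therefore finite. Their symmetrizations are mutually singular elements of $\ML^f$ supported on one lamination. Thus $\PML^f$ contains a simplex of dimension $r-1>6g-7$, and it is not homeomorphic to $\mathbb S^{6g-7}$.
\end{example}

\end{document}
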